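\documentclass[prb,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bS}{{\bf S}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bj}{{\bf j}}
\newcommand{\cE}{{\cal E}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact Susceptibility Crossover in Random Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the crossover of the susceptibility of a quantum spin-$S$ ferromagnetic Heisenberg chain with a small concentration $p$ of antiferromagnetic bonds. We prove that $\chi\simeq 2S^4J_F/[3T(T+2pS^2J_F)]$ at low temperatures. The relative error vanishes as a power of $T$ throughout $T\ge p^{\alpha}J_F$, for any $\alpha<4/3$ and any fixed strength of the impurity bonds. This range contains the ferromagnetic regime, the entire crossover, and part of the Curie regime. No spin-wave or renormalization-group approximation is made. At $p=0$ the proof establishes the $1/T^2$ law and the correlation length $S^2J_F/T$ for every $S$.
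\end{abstract}

\maketitle

A Heisenberg chain with randomly mixed ferromagnetic (FM) and antiferromagnetic (AFM) bonds is unfrustrated, yet its magnetism at low temperature $T$ differs from that of either pure chain. The best-known realization is the alloy Sr$_3$CuPt$_{1-x}$Ir$_x$O$_6$, whose susceptibility $\chi$ is Curie-like.~\cite{nguyen} When the concentration $p$ of AFM bonds is small, this behavior has to emerge from the much faster growth of $\chi$ in a pure FM chain.

Both limits have been studied extensively. For the pure chain, numerical solution of the Bethe-ansatz equations~\cite{ty} and modified spin-wave (MSW) theory~\cite{takahashi} give $\chi\simeq 2S^4J_F/3T^2$, and a field-theoretic argument identifies the scaling limit with that of classical spins.~\cite{tns} For the random chain, the real-space renormalization group (RSRG) predicts $\chi\simeq S^2(1-p)/3pT$.~\cite{westerberg} Series expansions,~\cite{furusaki} quantum Monte Carlo (QMC) simulations,~\cite{frischmuth} and recent studies of the ground state~\cite{fava,li} have refined this picture. Wan, Yang, Zhou, and Bhatt~\cite{wan,wyb} followed the crossover between the two limits by solving MSW equations numerically for chains of several hundred spins. They estimated the crossover temperature from the intersection of the asymptotes. A closed formula is known for classical spins.~\cite{fisher,furusaki} To our knowledge, neither the crossover nor either asymptote has been proved for quantum spins. The rigorous result for the pure chain is the leading $T^{3/2}$ term of the free energy,~\cite{ns} which does not determine $\chi$.

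In this paper, we obtain the crossover function of the quantum chain with a controlled error. The Hamiltonian is
\begin{equation}
H=\sum_x J_x\,\bS_x\cdot\bS_{x+1},
\end{equation}
where the $J_x$ are independent and equal $J_{AF}>0$ with probability $p$ and $-J_F<0$ otherwise. We set $\mu=k_B=1$, denote disorder averages by a bar, and let $\epsilon_x=\pm1$ change sign at each AFM bond. The susceptibility per spin of the infinite chain is $\chi(p,T)=(3T)^{-1}\sum_y\overline{\av{\bS_0\cdot\bS_y}}$.

{\it Theorem.} Fix $S\ge1/2$ and $J_{AF}/J_F>0$, and put $t=T/J_F$. There is a constant $C$ such that, for all sufficiently small $t$ and all $0\le p\le t^{3/4}$,
\begin{equation}\label{main}
\chi(p,T)=\frac{2S^4J_F}{3T\,(T+2pS^2J_F)}\,(1+\Theta),\qquad
|\Theta|\le C\eta\,|\ln t|^C,\qquad
\eta=\max\{t^{1/22},\,p^{1/2}t^{-3/8}\}.
\end{equation}
Moreover, for all $x\ne y$,
\begin{equation}\label{corr}
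\overline{\big|\av{\bS_x\cdot\bS_y}-S^2\epsilon_x\epsilon_y\,e^{-|x-y|/\xi}\big|}\le C\eta\,|\ln t|^C,
\qquad \xi=S^2J_F/T .
\end{equation}

The crossover is thus centered at $T_X=2pS^2J_F$, where $\chi$ is half of either asymptote. For $S=1/2$ we have $\chi\simeq J_F/[24T(T+pJ_F/2)]$, which confirms the leading term $T_X=0.50\,pJ_F$ of Ref.~\onlinecite{wan}. The Curie law $\chi\simeq S^2/3pT$ holds for $p^\alpha\le t\ll p$ with any $\alpha<4/3$. Higher temperatures, including the regime of independent spins, can be included in a single statement:
\begin{equation}\label{add}
\lim_{p\to0}\ \sup_{t\ge p^\alpha}\left|\,\chi(p,T)\left[\frac1{\chi(0,T)}+\frac{3pT}{S^2}\right]-1\right|=0
\qquad(0<\alpha<4/3).
\end{equation}
In words, the inverse susceptibilities of the two regimes add.

The proof has seven steps. Steps (i)--(iii) show that a bond deep inside an FM segment can be cut at little cost, which bounds the local energy. Steps (iv) and (v) show that an impurity bond of any fixed strength locks the adjacent segments antiparallel. Step (vi) turns a Ward identity into a closed equation for the correlation function, and step (vii) averages over disorder.

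We set $J_F=1$ and $\beta=1/T$. Constants $C,c>0$ depend only on $S$ and $J_{AF}$. Both $X\lesssim Y$ and $X=\tilde O(Y)$ mean $|X|\le CY\ln^C\beta$. We write $\|A\|_2=\av{A^\dagger A}^{1/2}$, summed over components for a vector, and $F(H)=-T\ln\Tr e^{-\beta H}$.

We work in finite open chains, with bounds that are uniform in the length. A chain with bounded nearest-neighbor couplings has a unique equilibrium state at every $T>0$,~\cite{araki} so the bounds pass to the infinite chain. Sums over distances converge because
\begin{equation}\label{decay}
|\av{\bS_x\cdot\bS_y}|\le Ce^{-c\min(T,1)|x-y|}
\end{equation}
for every realization. This is the complex-rotation bound of Refs.~\onlinecite{ms,kt}. To obtain it, conjugate by $\exp\sum_u a_uS^z_u$, where $a_u$ has slope $\tau\le1$ between $x$ and $y$ and is constant elsewhere. Then $S_x^+S_y^-$ gains a factor $e^{-\tau|x-y|}$, while the Hermitian part of $H$ changes by at most $C\tau^2|x-y|$. Now use $\Tr|e^A|\le\Tr e^{(A+A^\dagger)/2}$ and take $\tau=c\min(T,1)$.

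We also need some standard estimates for FM intervals.~\cite{cgs,ns} Let $h_{xy}=S^2-\bS_x\cdot\bS_y$ for $x\ne y$, and shift $H$ so that an FM bond has energy $h_x=h_{x,x+1}\ge0$. Let $H_I$ be the sum of the bonds inside an interval $I$, and let $S|I|-N_I$ be the total spin of $I$. We regard each spin as the symmetric combination of $2S$ spin-1/2 constituents $\bs_i$. Then $h_{xy}=\sum_{i\in x,j\in y}\Pi_{ij}$, where $\Pi_{ij}=(1-P_{ij})/2$ and $P_{ij}$ is the transposition. A transposition is a product of nearest-neighbor ones, each used at most twice. Hence, in any state and within an FM interval,
\begin{equation}\label{path}
\av{h_{xy}}^{1/2}\le2\sum_{k=x}^{y-1}\av{h_k}^{1/2},\qquad h_{xy}\le4(y-x)H_{[x,y]} .
\end{equation}
Since $\sum_{x<y\in I}h_{xy}=\frac12N_I(2S|I|+1-N_I)$, and at most $(2S|I|+1)|I|^N$ states have $N_I=N$, it follows that
\begin{equation}\label{gap}
N_I\le C|I|^2H_I,\qquad
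\Tr\nolimits_I e^{-\tau H_I}\le C|I|\quad\text{for }\tau\ge C|I|^2\ln 2|I| .
\end{equation}
Finally, expanding the square gives
\begin{equation}\label{square}
\Big(\sum_xg_x\bS_x\Big)^2=S^2\Big(\sum_xg_x\Big)^2+S\sum_xg_x^2-\sum_{x\ne y}g_xg_yh_{xy}.
\end{equation}

(i) We begin with a way of freezing a spin, that is, of restricting $H$ to states in which this spin is fully polarized in a given direction. For an operator $0\le K\le1$, put $D_K=\frac12[K,[H,K]]$. Let $F'$ be the free energy of a Hamiltonian $H'$ restricted to a subspace that contains the range of $K$. Then, with averages in the Gibbs state of $H$,
\begin{equation}\label{var}
F'-F(H)\le T\ln\frac1{\av{K^2}}+\frac{\av{K(H'-H)K+D_K}}{\av{K^2}} .
\end{equation}
Indeed, $e^{-\beta F'}\ge\sum_n\av{K\psi_n|e^{-\beta H'}|K\psi_n}$, where $H\psi_n=E_n\psi_n$. The localization formula~\cite{simon} reads $\av{K\psi_n|H|K\psi_n}=E_n\|K\psi_n\|^2+\av{\psi_n|D_K|\psi_n}$. Applying Jensen's inequality to each term, and then to the sum, gives Eq.~\ref{var}.

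Now take one or two disjoint FM windows of $w$ sites, each with an assigned direction. Suppose that, in some state, all their spins are fully polarized along these directions with probability at least $q$, and that $w\ge C\ln(2/q)$. We claim that there is a $K$, in whose range the central spins are frozen, with
\begin{equation}\label{filter}
\av{K^2}\ge q,\qquad \av{D_K}\le Cw^{-2}\ln^2(2/q)\,\av{K^2}.
\end{equation}

Put $m=\lceil\log_2(2/q)\rceil$ and $d=\lfloor(w-1)/2m\rfloor\ge2$. For $0\le j\le m$, let $Q_j$ project onto full polarization of the sites within distance $jd$ of the centers. Since $\av{Q_m}\ge q$, some $j<m$ has $\av{Q_{j+1}}\ge\av{Q_j}/2$. For a constituent at distance $\rho$ from the region of $Q_j$, define $\kappa_i=0$ if $\rho\le1$, $\kappa_i=1-[(d-\rho)/(d-1)]^2$ if $1\le\rho\le d$, and $\kappa_i=1$ otherwise. Let $n_i$ project onto the reversed state of constituent $i$, and set
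\[
K=\prod_i[1-(1-\kappa_i)n_i],\qquad K^2=\prod_i(1-\gamma_in_i)\ge Q_{j+1},\qquad \gamma_i=1-\kappa_i^2 .
\]
Only neighboring constituents $i,i'$ with $\kappa_i\ne\kappa_{i'}$ contribute to $D_K$. Their contribution is
\[
\tfrac14(\kappa_i-\kappa_{i'})^2K_{(ii')}^2(s_i^+s_{i'}^-+s_i^-s_{i'}^+)
\le\tfrac14(\kappa_i-\kappa_{i'})^2\big(n_iK_{(i)}^2+n_{i'}K_{(i')}^2\big),
\]
where the subscripts indicate omitted factors. At both ends of the pair, $(\kappa_i-\kappa_{i'})^2\le Cd^{-2}(\gamma_i+d^{-2})$ and $K_{(i)}^2\le Q_j$. For any numbers $b_i\in[0,1]$ one has $\sum_ib_i\prod_{l\ne i}(1-b_l)\le1$, so $\sum_i\gamma_in_iK_{(i)}^2\le Q_j$ when $i$ runs over these ends. Thus $D_K\le Cd^{-2}Q_j$, which proves Eq.~\ref{filter}.

(ii) Let $f(r)$ be the supremum of the free-energy cost of freezing the last spin, over all chains that end in at least $r$ FM bonds. An FM bond has zero energy when both of its spins are frozen up. Therefore, removing an FM bond with $r$ further FM bonds on each side lowers $F$ by at most $2f(r)$. Suppose an interval $I$, with ground-state energy $E_I$, is detached by such cuts at total cost $\phi$. For $V=(H_I-E_I)/2$, we obtain
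\begin{equation}\label{local}
\av V\le F(H)-F(H-V)\le\phi+T\ln\Tr\nolimits_Ie^{-\beta V}.
\end{equation}
The first inequality is Eq.~\ref{var} with $K=1$. The second uses $F(H_I)\le E_I$ and the positivity of the removed bonds.

We now prove that
\begin{equation}\label{cut}
f(r)\le Ar^{-2}\ln^6r\qquad\text{for }2\le r\le\lambda\equiv\beta^{1/2}/\ln\beta,
\end{equation}
with $A$ independent of $T$. Since $f\le C$, this holds up to any fixed $r_1$ if $A$ is large. For $r>r_1$, assume it for $r/3$, and let $I$ consist of the last $\lfloor r/2\rfloor$ sites. Equations~\ref{gap} and \ref{local} give $\av{H_I}\le CAr^{-2}\ln^6r$.

Take $w=\lfloor c_1A^{-1/3}r/\ln^2r\rfloor$, with $c_1$ a small constant. If $w<C\ln r$, the right side of Eq.~\ref{cut} exceeds $cr/\ln^3r$, and there is nothing to prove once $r_1$ is large. Otherwise some window $W\subset I$ of $w$ sites has $\av{H_W}\le C(w/r)\av{H_I}$, so $\av{N_W}\le1/2$ by Eq.~\ref{gap}. By rotational invariance, all spins in $W$ point up with probability at least $1/[2(2Sw+1)]$.

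By Eqs.~\ref{var} and \ref{filter}, freezing the center of $W$ costs at most $CT\ln r+Cw^{-2}\ln^2r$. The part to the right of the center is then decoupled. Freezing all of it up costs at most $T\ln Cr$, by Eq.~\ref{gap}. Hence $f(r)\le CA^{2/3}r^{-2}\ln^6r$, which closes the induction for large $A$. Letting $T\to0$ gives the same bound on ground-state energies for every $r\ge2$.

(iii) We coarse-grain on the length $\ell$, over which the spins turn by an angle at most of order $\theta$:
\[
\ell=\lceil\beta^{1/2}/\eta\rceil,\qquad \beta^{1/2}\le\ell\le2\beta^{6/11},\qquad \theta=\ell\,T^{3/4}.
\]
Let $I$ be an FM interval with $\ell\le|I|\le10\ell$, followed by at least $\lambda/5$ FM bonds on each side. We claim that
\begin{equation}\label{moments}
\av{H_I}\lesssim\ell\,T^{3/2},\qquad \av{H_IN_I}\lesssim\ell^{5/3}T^{3/2}.
\end{equation}
Divide $I$ into pieces no longer than $\lambda$ and drop the bonds between them in the trace in Eq.~\ref{local}. Equations~\ref{gap} and \ref{cut} then give $F(H)-F(H-H_I/2)\lesssim\ell T^{3/2}$, and with it the first bound.

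For the second, let $d=\lceil C_1\ell^{2/3}\rceil$, and let $q_j$ be the probability that $N_I\ge jd$. Suppose that $q_{j+1}\ge\max\{q_j/2,\beta^{-5}\}$ for some $j\ge1$. Let $K$ be the function of $N_I$ that rises linearly from 0 at $jd$ to 1 at $(j+1)d$. Only the two boundary bonds fail to commute with $N_I$, and they change it by at most one. Thus $\av{D_K}\le Cd^{-2}q_j\le2Cd^{-2}\av{K^2}$. Equation~\ref{var} with $H'=H-H_I/2$, together with Eq.~\ref{gap}, gives
\[
c\,d/\ell^2\le\tilde O(\ell T^{3/2})+Cd^{-2}.
\]
This is false for large $C_1$ and $\beta$, because $\ell T^{3/2}\le2T^{21/22}$ while $\ell^{-4/3}\ge cT^{16/22}$. So $q_j$ halves at each step until it is below $\beta^{-5}$. Hence $N_I\lesssim\ell^{2/3}$ except with probability $\beta^{-5}$. Since $N_I$ commutes with $H_I$, the second bound follows.

(iv) We turn to a single impurity. Consider a block $B$ with sites $\pm1,\dots,\pm r$, whose only AFM bond joins $-1$ and $1$. Here $r$ is a sufficiently large power of two. Put $\cE=H_B-E_B$. Cutting the bond to the left of site $s$, and using Eq.~\ref{cut} at $T=0$, we find
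\begin{equation}\label{shell}
H_{[s,r]}\le\cE+Cs^{-2}\ln^62s\qquad(1\le s\le r/2).
\end{equation}
For $s\le3$ this uses only the boundedness of the bond. Summing Eq.~\ref{path} over dyadic intervals gives, in any state,
\begin{equation}\label{near}
\av{h_{xy}}\le C\big(r\av{\cE}+x^{-1}\ln^62x\big)\qquad(1\le x<y\le r).
\end{equation}
Both bounds also hold on the left half.

We claim that the block resists twisting. If a normalized state $\Psi$ has sites $x_-\le-r/2$ and $x_+\ge r/2$ frozen along the unit vectors $\bn_-$ and $\bn_+$, then
\begin{equation}\label{twist}
|\bn_-+\bn_+|^2\le Cr\,\cE[\Psi],\qquad \cE[\Psi]\equiv\av{\Psi|\cE|\Psi}.
\end{equation}
Choose the $z$ axis perpendicular to $\bn_\pm$, and rotate the left half by $\pi$ about it.~\cite{marshall} Label the $s^z$ configurations of the constituents by $\sigma$, and let $\sigma^e$ be $\sigma$ with a coupled pair $e$ exchanged. The off-diagonal elements of $\cE$ are now $-|J_e|/2$, between $\sigma$ and $\sigma^e$. A ground state can therefore be chosen nonnegative and then symmetrized on each site. So $\cE\ge0$ on the whole space of constituents. Writing $\Psi=\psi e^{i\varphi}$ with $\psi\ge0$, we have
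\begin{equation}\label{phase}
\cE[\Psi]=\cE[\psi]+\sum_{e,\sigma}\tfrac12|J_e|\,\psi(\sigma)\psi(\sigma^e)\big\{1-\cos[\varphi(\sigma)-\varphi(\sigma^e)]\big\}.
\end{equation}

We first show that Marshall's sign rule survives a small excess energy. Along any sequence of blocks and states with $\delta=\cE[\Psi]\to0$, and for fixed constituents $i$ and $j$, the in-plane components satisfy
\begin{equation}\label{sign}
\liminf\,\av{\bs_i^\perp\cdot\bs_j^\perp}\ge0 .
\end{equation}
Let $\mu$ be the probability distribution $\psi^2$, and put $\psi^e(\sigma)=\psi(\sigma^e)$. One exchange alters only a bounded number of bonds, so $\cE[\psi^e]\le\delta+C$. For $0<\tau\le1$, let $\psi'=[\psi^2+\tau^2(\psi^e)^2]^{1/2}$. As in the convexity inequality for gradients,~\cite{ll} the diagonal terms cancel in $\cE[\psi]+\tau^2\cE[\psi^e]-\cE[\psi']$, and each off-diagonal term is nonnegative by the Schwarz inequality. The term of the pair $e$ at $\sigma$ is at least $\frac12|J_e|[\tau\psi^2-(1+\tau^2)\psi\psi^e]$. Since $\cE[\psi']\ge0$, it follows that
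\[
\mu\{\psi^e\le\tau\psi/4\}\le C(\tau+\delta/\tau).
\]
Letting $\delta\to0$ and then $\tau\to0$, we obtain two properties of the exchange $e$. It maps sets of vanishing probability to sets of vanishing probability. By Eq.~\ref{phase}, it also changes $e^{i\varphi}$ by an amount that tends to zero in probability. This pair of properties is preserved under composition, so it holds for the transposition $(ij)$. Now
\[
\av{\bs_i^\perp\cdot\bs_j^\perp}=\tfrac12\sum_{\sigma:\,\sigma_i\ne\sigma_j}\psi(\sigma)\psi(\sigma^{ij})\cos[\varphi(\sigma)-\varphi(\sigma^{ij})].
\]
By the Schwarz inequality, the configurations with negative cosine contribute $o(1)$. This proves Eq.~\ref{sign}.

To prove Eq.~\ref{twist}, let $\Omega\in(0,\pi]$ be the angle between $-\bn_-$ and $\bn_+$, so that $|\bn_-+\bn_+|\le\Omega$. Put $k=\lceil2\pi/3\Omega\rceil$ and $\Psi_k=\psi e^{ik\varphi}$. Since $1-\cos k\omega\le k^2(1-\cos\omega)$, Eq.~\ref{phase} gives $\cE[\Psi_k]\le k^2\cE[\Psi]$. In $\Psi_k$ the sites $x_\pm$ are again frozen in the plane, now at the relative angle $k\Omega\in[2\pi/3,4\pi/3]$ in the rotated frame.

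Suppose that $r\cE[\Psi_k]\to0$ along some sequence. Choose a large constant $x_0$, and recall that we may assume $r>2x_0$. By Eq.~\ref{near}, constituents $i$ and $j$ at the sites $-x_0$ and $x_0$ point along the respective frozen directions with probability close to one. Since $\cos k\Omega\le-1/2$, this gives $\av{\bs_i^\perp\cdot\bs_j^\perp}\le-1/16$, contradicting Eq.~\ref{sign}. Hence $rk^2\cE[\Psi]\ge c$, which implies Eq.~\ref{twist}.

(v) Next we convert Eq.~\ref{twist} into a bound on the total spin $\bS_B$ of the block,
\begin{equation}\label{lock}
\bS_B^2\le Cr^3\cE+Cr\ln^7r .
\end{equation}
Take the rotationally invariant mixed state on one multiplet, with spin $M$ and $\cE=\delta_0$, and put $\delta=\delta_0+r^{-2}\ln^7r$. We must show that $M(M+1)\le Cr^3\delta$, and we may assume $r\delta<1$.

By Eqs.~\ref{shell} and \ref{gap}, we can find windows $W_+\subset[r/2,r]$ and $W_-\subset[-r,-r/2]$, of $w=\lfloor c(r/\delta)^{1/3}\rfloor$ sites, with $\av{N_{W_\pm}}\le1/4$. The projector $Q$ onto maximal spin in both windows then has $\av Q\ge1/2$. Let $q(\bn_-,\bn_+)$ be the probability that the windows are fully polarized along $\bn_\pm$. If $q\ge r^{-3}$, Eq.~\ref{filter} produces a state with frozen centers and excess energy at most $\delta_0+Cw^{-2}\ln^2r\le C\delta$. Then $|\bn_-+\bn_+|^2\le Cr\delta$ by Eq.~\ref{twist}.

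For the coherent states of a spin $J=Sw$, the integrals of $(2J+1)|\bn\rangle\langle\bn|$ against $d\bn/4\pi$ and $\bn\,d\bn/4\pi$ are $1$ and ${\bf J}/(J+1)$. Therefore
\[
\frac{\|(\bS_{W_-}+\bS_{W_+})Q\|_2^2}{(J+1)^2}
\le(2J+1)^2\!\int\!\frac{d\bn_-d\bn_+}{(4\pi)^2}\,q\,|\bn_-+\bn_+|^2
\le Cr\delta+Cw^2r^{-3}\le Cr\delta .
\]
The operator ${\bf D}=\bS_B/r-(\bS_{W_-}+\bS_{W_+})/w$ commutes with $Q$, and its coefficients sum to zero on each half. Equations~\ref{square} and \ref{near} give $\|{\bf D}\|_2^2\le C(w^{-1}+r\delta)\le Cr\delta$. Thus $M(M+1)\av Q/r^2\le Cr\delta$, which proves Eq.~\ref{lock}.

We return to the long chain at temperature $T$. Call a site {\it clean} if there is no AFM bond within distance $5\ell$. Call an AFM bond {\it isolated} if there is no other within distance $20\ell$. Choose symmetric weights $\omega_u\ge0$ of unit sum, supported in $|u|\le\ell/4$, whose $k$th differences are at most $C\ell^{-1-k}$ for $k=0,1,2$. Define the block spins
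\[
\bmm_y=S^{-1}\sum_u\omega_{u-y}\bS_u .
\]
Within $3\ell$ of a clean site $y$, Eqs.~\ref{path} and \ref{moments} give $\av{h_{uv}}\lesssim\theta^2$. By Eq.~\ref{square},
\begin{equation}\label{smooth}
|\av{\bmm_y^2}-1|\lesssim\theta^2,\qquad
\|\bmm_y-\bmm_{y'}\|_2\lesssim\theta\quad(|y-y'|\le2\ell).
\end{equation}

Around an isolated AFM bond, take the block $B$ with $\lambda/2<r\le\lambda$. By Eq.~\ref{shell}, the sum of $s^2H_{[s,2s-1]}$ over $s=1,2,4,\dots,r/2$, and over both halves, is at most $Cr^2\cE+C\ln^7r$. Multiplying by $C\ln r$ and applying Eq.~\ref{gap} to each interval, we get $\Tr_Be^{-\beta\cE/2}\le\exp(C\ln^8r)$. So $\av\cE\lesssim T$ by Eq.~\ref{local}, and $\|\bS_B/r\|_2\lesssim T^{1/4}\le\theta$ by Eq.~\ref{lock}.

Let $y_\pm$ be the nearest clean sites on the two sides of the bond. Equation~\ref{near}, combined with Eq.~\ref{moments} for the interval $[r/2,6\ell]$, gives $\av{h_{uv}}\lesssim u^{-1}+\theta^2$ for $1\le u<v\le6\ell$, and likewise on the left. By Eq.~\ref{square}, each $\bmm_{y_\pm}$ is then within $\tilde O(\theta)$ of the total spin of its half of $B$ divided by $Sr$. We conclude that
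\begin{equation}\label{flip}
\|\bmm_{y_-}+\bmm_{y_+}\|_2\lesssim\theta .
\end{equation}

(vi) We now find how correlations decay inside a segment. Let $x$ and $y\ge x+2\ell$ be clean, and put $\bO=\bmm_x$ and $I=[y-2\ell,y+2\ell]$. Let
\[
(A,A')=e^{\beta F(H)}\int_0^1\Tr\big(e^{-s\beta H}Ae^{-(1-s)\beta H}A'\big)\,ds
\]
be the Duhamel product. For Hermitian operators, its spectral representation and the bound $0\le1-\tanh(\tau)/\tau\le|\tau|$ give
\begin{equation}\label{duh}
|(A,A')-{\rm Re}\av{AA'}|\le\tfrac12\beta\,\|A\|_2\,\|[H,A']\|_2 .
\end{equation}
Define the spin current $\bj[g]=\sum_ug_u\,\bS_u\times\bS_{u+1}$. Suppose $g_u=G_{u+1}-G_u$ is supported on FM bonds, and put ${\bf R}=\sum_uG_u\bS_u$. Then $[H,{\bf R}]=i\,\bj[g]$, and we have the Ward identity that underlies the Mermin-Wagner argument,~\cite{mw}
\begin{equation}\label{ward}
\beta\,(j^a[g],A)=i\av{[R^a,A]} .
\end{equation}

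To bound the current, note that $i\,\bS_u\times\bS_{u+1}=\frac12[h_u,\bS_{u+1}-\bS_u]$. The difference $\bS_{u+1}-\bS_u$ maps pair spin $2S$ to pair spin $2S-1$, where $h_u=2S$. So $i\,\bS_u\times\bS_{u+1}-S(\bS_{u+1}-\bS_u)$ vanishes on the kernel of $h_u$, and its norm $\|\cdot\|_2$ is at most $C\av{h_u}^{1/2}$. Let $g$ be supported in $I$, with $|g|\le C/\ell$ and $|\nabla g|\le C/\ell^2$. Summation by parts and Eqs.~\ref{path}, \ref{square}, and \ref{moments} give $\|\bj[g]\|_2\lesssim T^{3/4}$. Taking $g=\ell\nabla\omega$ shows that $\|[H,\bmm]\|_2\lesssim T^{3/4}/\ell$ for block spins inside $I$, and similarly for $\bO$.

Write $\bj_y=\bj[\omega_{\cdot-y}]$, with $G$ rising from 0 to 1. We apply Eq.~\ref{ward} to $A=(\bO\times\bmm)^a$ and sum over $a$. The right side is $2\av{\bO\cdot\bmm}$ if the current lies between $\bO$ and $\bmm$. It is zero if the current lies to the right of both. The error in Eq.~\ref{duh} is $\tilde O(\beta T^{3/2}/\ell)=\tilde O(\eta T)$. Hence
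\begin{equation}\label{two}
\av{\bO\cdot(\bmm_y\times\bj_{y-\ell})}=2T\av{\bO\cdot\bmm_y}+\tilde O(\eta T),\qquad
\av{\bO\cdot(\bmm_{y-\ell+1}\times\bj_y)}=\tilde O(\eta T).
\end{equation}

The sum of the two left sides is almost a lattice derivative. For distinct sites, define
\[
{\bf V}(u,v,z)=S^2(\bS_u+\bS_v)+h_{uv}\bS_z .
\]
With $u'=u+1$, expanding the triple product gives the exact identity
\begin{equation}\label{triple}
{\bf V}(u',v,z)-{\bf V}(u,v,z)=-\bS_v\times(\bS_u\times\bS_{u'})
+\big[(\bS_z-\bS_u)h_{u'v}-(\bS_z-\bS_{u'})h_{uv}\big].
\end{equation}
The same identity holds with the roles of $u$ and $v$ exchanged. Shifting $z$ changes ${\bf V}$ by $(\bS_{z+1}-\bS_z)h_{uv}$.

Let $\Phi(y)$ be the average of $\av{\bO\cdot{\bf V}(u,v,z)}/2S^3$ over $u$, $v$, and $z$, with weights $\omega$ centered at $y-\ell$, $y$, and $y+\ell$. By Eq.~\ref{smooth} and the bound on $\av{h_{uv}}$, we have $\Phi(y)=\av{\bO\cdot\bmm_y}+\tilde O(\theta)$. We compute $\Phi(y+1)-\Phi(y)$ by shifting $u$, $v$, and $z$ in turn. By Eq.~\ref{two}, the triple products contribute $-\av{\bO\cdot\bmm_y}/\xi+\tilde O(\eta T)$. Three remainders are left: two brackets as in Eq.~\ref{triple}, and the shift of $z$.

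Each remainder is multilinear in four distinct spins. In an expectation value we may therefore replace each spin by $2S$ times one of its constituents. This gives a vector operator ${\bf A}$ on four spins 1/2, located at an adjacent pair $a,a'$ and at sites $b,d$ in the other two windows. We label them so that the interval from $a'$ to $b$ contains neither $a$ nor $d$.

The operator ${\bf A}$ is odd under $P_{aa'}$, so ${\bf A}=\Pi_{aa'}{\bf A}+{\bf A}\Pi_{aa'}$. It is also a sum of terms $(\bs_i-\bs_j)\Pi_{kl}$ with four distinct indices. Since $\bs_i-\bs_j$ connects only singlet and triplet, ${\bf A}$ connects only total spins 0 and 1. Let $\Lambda_0$ and $\Lambda_1$ be the corresponding projectors, which commute with $\bO$ and $\Pi_{aa'}$. The Schwarz inequality gives
\begin{equation}\label{cubic}
|\av{\bO\cdot{\bf A}}|\le C\av{\Pi_{aa'}}^{1/2}\av{\Lambda_0}^{1/2}+C\av{\Pi_{aa'}\Lambda_0}^{1/2}\av{\Lambda_1}^{1/2}.
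\end{equation}
The spin-0 space is two-dimensional, and its two valence-bond states have overlap $1/2$. Thus
\[
\Pi_{aa'}\Lambda_0=\Pi_{aa'}\Pi_{bd},\qquad \Lambda_0\le2(\Pi_{aa'}\Pi_{bd}+\Pi_{a'b}\Pi_{ad}).
\]
We bound $\Pi_{a'b}$ by Eq.~\ref{path}, using only bonds disjoint from $a$ and $d$. For each bond $k$ in $I$, we also have
\[
\sum_{u<v,\ u,v\notin\{k,k+1\}}h_kh_{uv}\le h_k^{1/2}\Big(\sum_{u<v}h_{uv}\Big)h_k^{1/2}\le C\ell\,h_kN_I ,
\]
with $u,v\in I$. All weights are at most $C/\ell$. The averages over positions of $\av{\Pi_{aa'}}$, $\av{\Lambda_0}$, $\av{\Pi_{aa'}\Lambda_0}$, and $\av{\Lambda_1}$ are therefore at most $C$ times
\[
\av{H_I}/\ell,\qquad\av{H_IN_I},\qquad\av{H_IN_I}/\ell^2,\qquad\ell\av{H_I},
\]
respectively. By Eq.~\ref{moments}, the average of Eq.~\ref{cubic} is $\tilde O(\ell^{5/6}T^{3/2})$. This is $\tilde O(\eta T)$ because $\eta\ge T^{1/22}$. Since also $\theta\le C\eta$, we arrive at the closed equation
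\begin{equation}\label{ode}
\Phi(y+1)=e^{-1/\xi}\,\Phi(y)+\tilde O(\eta T).
\end{equation}

(vii) It remains to average over disorder. Define the bounded, symmetric function
\[
\Delta(x,y)=\epsilon_x\epsilon_y\av{\bmm_x\cdot\bmm_y}-e^{-|x-y|/\xi}.
\]
Let $x\le y\le y'$ be clean, and suppose the $n$ AFM bonds between $y$ and $y'$ are isolated. We iterate Eq.~\ref{ode} inside the segments, use Eq.~\ref{flip} at the impurities, and use Eq.~\ref{smooth} within $2\ell$ of $x$. The result is
\[
|\Delta(x,y')-e^{-(y'-y)/\xi}\Delta(x,y)|\lesssim\eta T(y'-y)+(n+1)\theta .
\]
The assumptions fail with probability at most $Cp\ell\,[1+p(y'-y)]$, and $\overline n=p(y'-y)$. The hypothesis $p\le T^{3/4}$ and the definition of $\eta$ give $p\ell\le\theta$ and $(p+T)\theta\le C\eta T$. Put $s_0=\lceil1/(p+T)\rceil$. The disorder average of the left side is then $\tilde O[\eta T(y'-y+s_0)]$.

Choose $R=2^ks_0$ with $\beta\ln^2\beta\le R<2\beta\ln^2\beta$. Taking first $y=x$, and using reflection symmetry, we obtain
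\begin{equation}\label{modulus}
\overline{|\Delta(x,y)|}\lesssim\eta,\qquad
\overline{|\Delta(x,y)-\Delta(x,y')|}\lesssim\eta T(|y-y'|+s_0)
\end{equation}
for all $y,y'$ within $2R$ of $x$. (If $x$ lies between $y$ and $y'$, we bound the two terms separately.) Beyond distance $R$, Eq.~\ref{decay} makes $\Delta$ negligible.

This already gives Eq.~\ref{corr}. For clean sites with $|x-y|\le\ell$, it follows from $\av{h_{xy}}\lesssim\theta^2$. At larger distances, we replace block spins by single spins at a cost $\tilde O(\theta)$. Indeed, $\bS_u-\bS_v$ is odd under exchange of $u$ and $v$, so its correlation with a bounded operator elsewhere is at most $C\av{h_{uv}}^{1/2}$.

For the susceptibility, divide the chain into cells of length $R$. Translation invariance and $\overline{\epsilon_x\epsilon_y}=(1-2p)^{|x-y|}$ give
\begin{equation}\label{sum}
\frac{3T\chi}{S^2}=\sum_y(1-2p)^{|y|}e^{-|y|/\xi}+\frac1R\sum_{x\in{\rm cell}}\sum_y\overline{\epsilon_x\epsilon_y\Delta(x,y)} .
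\end{equation}
The first sum is $2(2p+1/\xi)^{-1}[1+O(p+T)]$, which is of order $s_0$ and gives the leading term of Eq.~\ref{main}. In the second, only $y$ in the same or an adjacent cell matters. When $T\ll p$, taking absolute values would lose a factor $p/T$, so we must use cancellations among the signs.

Let $e_j$ be the average of $\epsilon$ over consecutive blocks of length $s_j=2^js_0$. We use the Haar decomposition
\[
\epsilon=\sum_{j=0}^{k+1}\phi_j,\qquad \phi_0=\epsilon-e_0,\qquad \phi_j=e_{j-1}-e_j\ \ (1\le j\le k),\qquad \phi_{k+1}=e_k .
\]
Except with probability $\beta^{-10}$, we have $|\phi_j|\lesssim2^{-j/2}$ for all $j$ on these three cells. For $p\le T$ this is trivial, since $2^k\lesssim1$. For $p>T$, note that $\epsilon_{x+1}-(1-2p)\epsilon_x$ are martingale differences, bounded by 2 and of conditional variance at most $4p$. Their sum over a block equals $2p\sum\epsilon_x$, up to a boundary term of size at most 2. Freedman's inequality~\cite{freedman} bounds the probability that this sum exceeds $X$ in modulus by $2\exp[-X^2/(8ps_j+4X/3)]$. Taking $X=C(ps_j)^{1/2}\ln\beta$ and a union bound over the blocks proves the claim.

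Consider the term $\sum_{x,y}\phi_j(x)\phi_{j'}(y)\Delta(x,y)$. By symmetry of $\Delta$ we may take $j'\le j$. If $j'\le k$, then $\phi_{j'}$ sums to zero on each block of length $s_{j'}$. We may thus subtract from $\Delta(x,y)$ its value at the first site of the block containing $y$. By Eq.~\ref{modulus}, the average of the term is
\[
\tilde O\big(R^2\,2^{-(j+j')/2}\,\eta Ts_{j'}\big)=\tilde O(R\,\eta s_0).
\]
If $j=j'=k+1$, the first bound in Eq.~\ref{modulus} gives $\tilde O(R^22^{-k}\eta)$, which is the same. There are $O(\ln^2\beta)$ such terms. The second sum in Eq.~\ref{sum} is therefore $\tilde O(\eta s_0)$, and the theorem is proved.

To obtain Eq.~\ref{add}, consider any sequence with $p\to0$ and $T\ge p^\alpha$. If $T\to0$, then $\eta$ vanishes as a power of $T$, and we apply Eq.~\ref{main} to both $\chi(p,T)$ and $\chi(0,T)$. Otherwise we pass to a subsequence with $\beta\to\beta_0<\infty$. Any fixed neighborhood of the origin is then free of impurities with probability tending to one. Uniqueness of the equilibrium state and Eq.~\ref{decay} show that $T\chi(p,T)$ and $T\chi(0,T)$ have the same limit. This limit is at least $S(S+1)/3$, since correlations in the pure FM chain are nonnegative. Equation~\ref{add} follows.

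We can now compare with the earlier treatments. The function in Eq.~\ref{main} is the scaling limit of the classical result, Eq.~(3.2) of Ref.~\onlinecite{furusaki}, in which $p$ denotes the FM concentration. Its validity for quantum spins is not evident. An AFM bond tends to bind its two spins into a singlet, and decoupled segments would have a Curie constant twice as large, $2S^2/3p$.~\cite{furusaki,wyb} Steps (iv) and (v) show that the segments are nevertheless locked, and that $J_{AF}$ drops out of the leading term. The RSRG Curie constant thus sets in well above the magnon gap of a typical segment, which is of order $p^2J_F$. At $p=0$, Eqs.~\ref{main} and \ref{corr} confirm the leading predictions of Refs.~\onlinecite{takahashi,tns}, including for $S>1/2$, where no Bethe ansatz is available.

The theorem has limitations. Its constants are not explicit, because step (iv) argues by contradiction, and the exponent $1/22$ is not expected to be optimal. It therefore gives no numerical error bar at the concentrations $p\approx0.1$ studied by MSW theory and QMC,~\cite{wan} and it does not resolve the correction of relative order $p^{1/2}$ to $T_X$ estimated there. It also stops at $T\sim p^{4/3}J_F$, where a correlation length begins to contain pairs of impurities closer than the thermal magnon wavelength. The Curie law as $T\to0$ at fixed $p$ remains unproved, as does the ground-state order proposed in Refs.~\onlinecite{fava,li}.

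Frozen spins have also served as boundary conditions in rigorous free-energy bounds,~\cite{cgs,ns} and as space-time pins in the recent proof of spontaneous magnetization in three and more dimensions.~\cite{openai} The latter proof rests on random loops and stable polynomials, which we do not use. In one dimension a single frozen spin disconnects the chain, so the bound on its cost in step (ii) is enough to control the energy near each impurity.

\end{document}
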